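\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\smax}{smax}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{No Deterministic Online Routing Algorithm Is Competitive\\ on Delaunay Triangulations in Dimension Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An online routing algorithm forwards a message through a geometric graph while seeing only the surroundings of the vertices it visits. It is \emph{competitive} if its route is never more than a constant times longer than a shortest path. On planar Delaunay triangulations, deterministic competitive algorithms have been known for more than twenty years, and the work since then has been about the constant.

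We prove that in dimension four and higher there is no such constant. For every $d\ge4$, every $k$ and every $T$, each deterministic $k$-local algorithm can be forced to travel more than $T$ times the distance from $s$ to $t$ on some Delaunay triangulation in $\R^d$. This holds for algorithms with unlimited memory, for points in general position, and on triangulations that contain an almost straight path from $s$ to $t$. The previously known lower bounds were the planar constants $1.70$ for the routing ratio and $1.23$ for the competitive ratio.
\end{abstract}

\section{Introduction}

The nodes of a network often have to forward a message without a map. The usual model is a \emph{geometric graph}, whose vertices are points of $\R^d$ and whose edges are segments weighted by their length. A message must go from a source $s$ to a target $t$. A routing algorithm is \emph{$k$-local} if, at each vertex it visits, it learns the subgraph induced by the vertices within $k$ hops, with their coordinates. We let it know $s$ and $t$ and remember all it has learned. Its \emph{routing ratio} is the supremum of the length of its route divided by $|s-t|$. Its \emph{competitive ratio} is defined in the same way, with the length of a shortest path in place of $|s-t|$.

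No deterministic algorithm is competitive on all planar triangulations~\cite{convex}. The central positive example is the Delaunay triangulation. Call a closed ball \emph{empty} if its interior contains no point of a given finite set $P$. Then $pq$ is an edge of the Delaunay triangulation of $P$ when some empty ball has $p$ and $q$ on its boundary. In the plane this graph contains short paths: its spanning ratio is below $1.998$~\cite{xia}, and a recent computer-assisted proof gives $1.5949$~\cite{mo}. Bose and Morin~\cite{bm} showed that short paths can also be found online. The routing ratio was lowered to $15.48$~\cite{bddt}. Bonichon, Bose, De~Carufel, Perkovi\'c and van~Renssen~\cite{source} brought it to $5.90$ by adapting an algorithm of Chew~\cite{chew}, and it was later reduced to $3.56$~\cite{improved}. The authors of~\cite{source} also proved lower bounds of $1.70$ on the routing ratio and $1.23$ on the competitive ratio. They ask in general whether the short paths of a geometric graph can be found from local information.

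Delaunay triangulations are used for routing in higher dimensions too~\cite{lq}, because greedy forwarding always reaches the target. Greedy forwarding, however, is not competitive even in the plane~\cite{bm}. The competitive algorithms above all use the fact that a segment has two sides in the plane, and we know of no deterministic substitute for $d\ge3$. The impossibility result of Durocher, Kirkpatrick and Narayanan~\cite{dkn} in $\R^3$ concerns a different question, namely memoryless delivery in unit ball graphs. We show that from dimension four on there is no substitute.

\begin{theorem}\label{thm:main}
Let $d\ge4$, $k\ge1$, $T\ge1$ and $\varepsilon>0$. For every deterministic $k$-local routing algorithm there are a finite set $P\subset\R^d$ in general position and points $s,t\in P$ with $|s-t|=1$ such that
\begin{enumerate}
\item the Delaunay triangulation of $P$ has a path from $s$ to $t$ of length at most $1+\varepsilon$, and
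\item the algorithm either fails to reach $t$ or travels a distance greater than $T$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Dimension} & $2$ & $3$ & $\ge4$\\ \hline\hline
routing ratio, upper bound & $3.56$ \cite{improved} & open & none exists\\ \hline
routing ratio, lower bound & $1.70$ \cite{source} & open & $\infty$ (Thm~\ref{thm:main})\\ \hline
competitive ratio, lower bound & $1.23$ \cite{source} & open & $\infty$ (Thm~\ref{thm:main})\\ \hline
\end{tabular}
\caption{Deterministic online routing on Delaunay triangulations.}
\end{table}

Here is the idea. An adversary starts from a very fine grid and deletes points that the algorithm has not seen. It cuts a thin lens-shaped hole, which we call a \emph{wing}, just ahead of the message. The message has to swerve by a fixed angle. The new Delaunay edges across the wing are perpendicular to its course, so they do not help. Repeating this at ever smaller scales should make the route arbitrarily long.

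The difficulty is that the message may now travel on the boundary of a large empty region. A small wing cut there can be bridged lengthwise by the large empty balls, and this creates shortcuts. So before each wing the adversary shaves the boundary slightly inside many nested \emph{tubes} that follow the message. The shavings change the curvature of the boundary until the large balls, too, bridge the next wing crosswise. A tube can only change the curvature in directions perpendicular to the velocity, and dimension four is where enough such directions exist.

Adaptive adversaries are standard in online navigation~\cite{py,convex}. Adding many small perturbations at widely separated scales goes back to Nash~\cite{nash}, and perturbations concentrated along curves are used to build non-differentiable Lipschitz functions~\cite{acp}. Lemma~\ref{lem:track} is an elementary case of the principle that a rectifiable curve is flat at most scales~\cite{jones}. Our way of comparing curvature with empty balls follows Federer's notion of reach~\cite{federer}.

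The theorem leaves dimension three open. Since the adversary is adaptive, it says nothing about randomized algorithms on a point set fixed in advance. The ratio we force grows extremely slowly with $|P|$.

Sections~\ref{sec:adv} and~\ref{sec:ratio} prove the second assertion of Theorem~\ref{thm:main} for $k=1$. Section~\ref{sec:k} proves the first assertion and treats general $k$.

\section{The Adversary}\label{sec:adv}

Let $s$ be the origin and $t=(1,0,\dots,0)$. We write $B(y,r)$ for the closed ball with center $y$ and radius $r$. A point is \emph{seen} if it is $s$, $t$, or a neighbor that has been revealed to the algorithm.

\begin{lemma}\label{lem:delete}
Deleting points other than $p$ and its neighbors does not change the neighbors of $p$.
\end{lemma}
\begin{proof}
The Voronoi cell of $p$ is cut out by the bisectors between $p$ and its neighbors, so it does not change. A point $q$ is a neighbor of $p$ exactly when their bisector meets this cell.
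\end{proof}

The adversary only deletes unseen points. Hence the algorithm behaves during the game exactly as it does on the final set $P$. The deletions stop once the message has traveled a distance $T$.

\paragraph{Parameters.}
Let $C_0\ge1$ be a large constant depending only on $d$, and let $\Delta(\cdot)>0$ be the function from Lemma~\ref{lem:track}. Define $S,\beta,A,\delta_0$ by
\[
S=30T,\qquad \beta=\frac1{100},\qquad 2e^{-A/2}=\frac{\beta}{400S^2},\qquad \delta_0=\frac{\beta}{10^4C_0AS^2}.
\]
Take an integer $K$ with $(K-1)\Delta(\delta_0)>T+1$, and put $\theta=1/(200K)$.

There are $K$ \emph{stages}. We omit the index $i$ of the stage when it is clear. Stage $i$ has $\lambda=10^{1-i}$ and a number $\Lambda\ge1$ determined by the earlier stages, with $\Lambda=1$ for $i=1$. Put
\[
A'=10d\Lambda,\qquad \eta=\frac{\lambda\theta^2}{10^6S^2},\qquad
\zeta=\min\Big\{\delta_0,\frac{\eta}{4C_0A'},\frac1{4C_0AK}\Big\},\qquad \delta=\frac{\zeta\theta}{34},
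\]
and take an integer $N\ge\max\{1/\zeta,\ (T+1)/(\delta\Delta(\delta))\}$. Then choose the \emph{scales} of the stage,
\[
R\gg L_1\gg L_2\gg\dots\gg L_N\gg\ell .
\]
Each scale is a power of $2$, sufficiently small in terms of everything chosen before it, including the earlier stages. In an estimate at a given scale, $O(\cdot)$ may depend on the parameters chosen before that scale. The symbol $o(1)$ is a quantity that can be made as small as we wish by taking that scale and the later ones small enough. All estimates are uniform over algorithms.

Finally choose a power of two $h_0$ much smaller than all the scales. Let $P_0$ be the grid $h_0\mathbb Z^d\cap[-T-10,T+10]^d$, perturbed into general position by $o(h_0)$ with $s$ and $t$ kept fixed.

\paragraph{The solid and the clock.}
The adversary maintains a set called the \emph{solid}, initially $\R^d$. The current point set consists of the points of $P_0$ in the solid. It also maintains a smooth function $\tau:\R^d\to\R$ called the \emph{clock}, initially the first coordinate. The clock always satisfies $|\nabla\tau|\le2$. View the route of the message as a polygonal curve. For $x\in[0,1]$, let $\gamma(x)$ be the first point of this curve at which the final clock equals $x$.

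An \emph{$L$-interval} is an interval $[a,a+L)\subset[0,1)$ with $a\in L\mathbb Z$. Its \emph{slab} is its preimage under $\tau$. When the message first reaches the level $\tau=a$, the adversary processes the intervals of all scales that start at $a$, from the longest to the shortest. If this happens while the message moves along an edge, it is done before the neighbors of the far endpoint are revealed.

Processing an interval changes the solid and the clock only where $a<\tau<a+L$, and the changed clock values stay in $(a,a+L)$. So the sets $\{\tau<x\}$ and $\{\tau=x\}$ with $x\in L\mathbb Z$ are unaffected. In particular, when $[a,a+L)$ is processed, the adversary knows $\gamma(a)$ and, if $a>0$, the \emph{predicted velocity}
\[
v=\frac{\gamma(a)-\gamma(a-L)}{L}.
\]
Apply Taylor's formula to the clock that includes only the changes made at larger scales. If $|v|\le2S$, we get at the point $\gamma(a)$
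\begin{equation}\label{eq:v}
\langle\nabla\tau,v\rangle=1+o(1),\qquad\text{hence}\qquad |v|\ge\frac13,\qquad |\nabla\tau|\ge\frac1{3S}.
\end{equation}

\paragraph{Windows.}
An $R$-interval $[a,a+R)$ is a \emph{window}. Some windows are declared \emph{active}, and only these are processed further. An active window comes with the ball $U=B(\gamma(a),2SR)$, a smooth function $f$ on $U$, a unit vector $\nu$, and a number $\kappa\in[0,\Lambda]$. In the part of $U$ that lies in the slab, the solid is $\{f\le0\}$. Moreover, $f$ has third derivatives $O(1)$, and on $U$
\begin{equation}\label{eq:window}
\nabla f=\nu+o(1),\qquad -\kappa I\preceq D^2f\preceq\Lambda I .
\end{equation}
A window is \emph{full} if $\kappa=0$ and $f$ is an affine function with unit gradient and value $-1$ at $\gamma(a)$. All windows of the first stage are active and full.

\paragraph{Tubes.}
Let $[a,a+L)$ be an interval of scale $L=L_j$ in an active window, with $a>0$ and $|v|\le2S$. Put $\rho=4\delta L$ and $\Sigma=\{\gamma(a)+xv:4\rho\le x\le L-4\rho\}$. Let $\chi:\R^d\to[0,1]$ be a smooth cutoff that equals $1$ within distance $\rho/2$ of $\Sigma$ and vanishes beyond distance $\rho$. We take its derivatives of order $m\le3$ to be bounded by $\rho^{-m}$ times a constant depending only on $d$. By~\eqref{eq:v}, the current clock lies in $[a+\rho,a+L-\rho]$ on $\supp\chi$.

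Let $E$ be spanned by the eigenvectors of $D^2f(\gamma(a))$ with eigenvalue at most $-\kappa+\eta$. If $\dim E\ge3$, put $g=0$. Otherwise choose a unit vector $n$ orthogonal to both $E$ and $v$. \emph{This is where we use $d\ge4$.} Put
\[
g(y)=\frac{A'}N\Big(\rho^2-\tfrac12\langle n,y-\gamma(a)\rangle^2\Big)\chi(y).
\]
In both cases let $u$ be the component of $\nabla\tau(\gamma(a))$ orthogonal to $v$, and put
\[
\psi(y)=-\frac AN\langle u,y-\gamma(a)\rangle\chi(y).
\]
Since $n$ and $u$ are orthogonal to $v$, we have
\begin{equation}\label{eq:bump}
g\ge0,\qquad |\nabla g|=O(L),\qquad \|D^2g\|\le \frac{C_0A'}N,\qquad |\psi|\le\frac\rho2,\qquad |\nabla\psi|\le \frac{C_0A}N .
\end{equation}
To \emph{place the tube} is to replace $f$ by $f+g$, replace $\tau$ by $\tau+\psi$, and remove from the solid the points of $\supp\chi$ where the new $f$ is positive. The adversary does so provided that $\supp\chi$ lies in $U$ and contains no seen point, and that afterwards
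\begin{equation}\label{eq:safe}
D^2f\succeq-(\kappa+\eta)I\qquad\text{and}\qquad|\nabla\tau|\le2 .
\end{equation}

Within a stage, $f_j$ and $\tau_j$ denote the functions that include the tubes of scale $L_j$ and larger. Thus $f_0$ and $\tau_0$ are those at the start of the stage. From now on $f$ means $f_N$. It satisfies~\eqref{eq:safe} and $\nabla f=\nu+o(1)$. This last error belongs to the scale $R$, so it is negligible compared with $\eta/\Lambda$.

\paragraph{Wings.}
Let $[a,a+\ell)$ be an $\ell$-interval in an active window, with $a>0$, $|v|\le2S$ and $V=B(\gamma(a),5S\ell)\subset U$. Suppose that $D^2f(\gamma(a))$ has at least three eigenvalues that are at most $-\kappa+2\eta$. In the span of the corresponding eigenvectors, choose a unit vector $w$ orthogonal to $\nabla f(\gamma(a))$ and $\nabla\tau(\gamma(a))$. Put
\[
\omega(y)=\langle w,y-\gamma(a)\rangle,\qquad z(y)=\langle\nabla\tau(\gamma(a)),y-\gamma(a)\rangle,\qquad y^*=y-2\omega(y)w .
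\]
The reflection $y\mapsto y^*$ preserves $z$, and $\tau=a+z+o(\ell)$ on $V$.

We have $|D^2f(\gamma(a))w+\kappa w|\le2\eta$. By Taylor's formula, $|f(y)-f(y^*)|\le2\eta|y-\gamma(a)|^2+O(\ell^3)$ on $V$. Put $\xi=30S^2\eta\ell^2$. The symmetric function $\tilde f(y)=\frac12(f(y)+f(y^*))+\xi$ then satisfies on $V$
\begin{equation}\label{eq:sym}
f\le\tilde f\le f+2\xi,\qquad D^2\tilde f\succeq-(\kappa+\eta)I,\qquad |\partial_w\tilde f+\kappa\omega|\le3\eta|\omega| .
\end{equation}
Also $\nabla\tilde f=\nu+o(1)$ and $\langle\nu,w\rangle=o(1)$.

The wing has the profile
\[
b(z)=\frac\beta\ell\,(z-4\theta\ell)(\ell-4\theta\ell-z).
\]
Put $\sigma=\beta\theta\ell/2$. Then $b\le\beta\ell/4$ everywhere, and $b\le-\sigma$ outside $[3\theta\ell,\ell-3\theta\ell]$. Also $b\ge\sigma$ on $[5\theta\ell,\ell-5\theta\ell]$, and $b\ge\beta\ell/6$ on $[\ell/4,3\ell/4]$.

Let $\smax(x,x')=\frac12(x+x'+\phi(x-x'))$, where $\phi$ is smooth, even and convex, and $\phi(x)=|x|$ for $|x|\ge\sigma$. This function is convex and nondecreasing in each argument. It is at least $\max(x,x')$, with equality when $|x-x'|\ge\sigma$. Define
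\begin{gather*}
F=\smax\big(\tilde f,\ b(z)-|\omega|\big),\qquad F^\pm=\smax\big(\tilde f,\ b(z)\mp\omega\big),\\
X=B(\gamma(a),4S\ell)\cap\{\theta\ell\le z\le\ell-\theta\ell\},\qquad Z=X\cap\{3\theta\ell\le z\le\ell-3\theta\ell\}.
\end{gather*}
If $X$ contains no seen point, the adversary \emph{places the wing}: it removes $X\cap\{F>0\}$ from the solid. Afterwards the solid in $X$ is $\{F\le0\}=\{F^+\le0\}\cup\{F^-\le0\}$. Outside $Z$, only points with $f>-2\xi$ are removed. On $X$ the function $F^\pm$ is $2$-Lipschitz, and it decreases at rate at least $1/2$ in the direction of $\pm w-\nu$.

\paragraph{Windows of the next stage.}
Let $[a',a'+R')$ be a window of the next stage, and let $V'=B(\gamma(a'),4SR')$. The window is declared active if three conditions hold:
\begin{itemize}
\item it lies in $[a+6\theta\ell,a+\ell-6\theta\ell]$ for an interval $[a,a+\ell)$ with a wing;
\item $|\gamma(a')-\gamma(a)|\le2S\ell$;
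\item $F\le0$ somewhere in $V'$.
\end{itemize}
If $F<0$ throughout $V'$, the window is full. Otherwise pick $y_0\in V'$ with $F(y_0)=0$. Then $|\omega(y_0)|\ge b(z(y_0))\ge\sigma$, so $F$ is smooth on $V'$. By symmetry assume $\omega(y_0)>0$. At $y_0$ we have
\[
\nabla F=\alpha\nabla\tilde f+(1-\alpha)\nabla(b(z)-\omega)
\]
for some $\alpha\in[0,1]$. Put $m=|\nabla F(y_0)|\in[\frac12,2]$. The new window gets the data
\begin{equation}\label{eq:child}
f'=\frac Fm,\qquad \kappa'=\frac{\alpha\kappa+8(1-\alpha)\beta/\ell+2\eta}{m}.
\end{equation}
Since $\smax$ is convex and the Hessian of $b(z)$ is at least $-(8\beta/\ell)I$, these data satisfy~\eqref{eq:window} when $R'$ is small. The new bound $\Lambda$ depends only on the parameters up to $\ell$. This completes the description of the adversary.

\section{Routing Ratio}\label{sec:ratio}

In this section we prove the following.

\begin{theorem}\label{thm:one}
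Against this adversary, no deterministic $1$-local algorithm reaches $t$ by a route of length at most $T$.
\end{theorem}

Suppose that some algorithm does. Edges and empty balls refer to the final set $P$, and $\tau$ is the final clock.

\subsection{Preliminaries}

Let $W(x)$ be the length of the route up to $\gamma(x)$. Call $x\in[0,1]$ \emph{calm} if $|W(x')-W(x)|\le S|x'-x|$ for all $x'\in[0,1]$. The function $W$ is nondecreasing and at most $T$. By the Hardy--Littlewood maximal inequality, the points that are not calm have measure at most $3T/S=1/10$.

Let $x$ be calm. Its $L$-interval $[a,a+L)$ satisfies $|\gamma(x)-\gamma(a)|\le SL$ and, if $a>0$, also $|v|\le2S$. Furthermore,
\begin{equation}\label{eq:cone}
|p-\gamma(x)|\le S(x-\tau(p))\quad\text{for every point $p$ of the route before }\gamma(x).
\end{equation}
Indeed, $p$ comes no earlier than $\gamma(\max\{\tau(p),0\})$.

For a power of two $h\le1$, let $\len(h)$ be the length of the polygon through the points $(x,\gamma(x))$ with $x\in h\mathbb Z\cap[0,1]$. It is at most $T+1$, and it does not decrease when $h$ is halved. The next lemma, proved in the Appendix, says that predictions are accurate wherever $\len$ hardly grows.

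\begin{lemma}\label{lem:track}
For every $\delta\in(0,1)$ there are $\Delta(\delta)>0$ and $M$, depending only on $\delta$ and $S$, with the following property. Let $h,L,R\le1$ be powers of two with $Mh\le L\le R/M$ and $\len(h)-\len(R)\le\Delta(\delta)$. Then every calm $x$ outside a set of measure $\delta$ satisfies
\[
|v-\bar v|\le\delta\qquad\text{and}\qquad|\gamma(x)-\gamma(a)-(x-a)v|\le\delta L .
\]
Here $[a,a+L)$ is the $L$-interval of $x$, $v$ is its predicted velocity, and $\bar v$ is the difference quotient of $\gamma$ over the $R$-interval of $x$.
\end{lemma}

Fix a stage. Call level $j$ \emph{good} for a calm point $x$ if its $L_j$-interval satisfies
\[
a>0,\qquad a+4\rho\le x\le a+L_j-4\rho,\qquad |\gamma(x)-\gamma(a)-(x-a)v|\le\delta L_j,
\]
and \emph{bad} otherwise. At a good level, $\chi=1$ near $\gamma(x)$.

We may take $M$ to be a power of two, and the ranges $[L_j/M,ML_j]$ are disjoint. So $\len$ grows by more than $\Delta(\delta)$ on at most $(T+1)/\Delta(\delta)\le\delta N$ of these ranges. Each of the other levels is bad for a set of measure at most $33\delta$. By Markov's inequality, the calm points with more than $\zeta N$ bad levels have measure at most $34\delta/\zeta=\theta$.

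Let $G_1$ consist of the calm points at distance at least $\theta R_1$ from the ends of their first-stage window. For $i<K$, let $G_{i+1}$ consist of the $x\in G_i$ that
\begin{itemize}
\item have at most $\zeta_iN_i$ bad levels in stage $i$,
\item are at distance at least $7\theta\ell_i$ from the ends of their $\ell_i$-interval, and
\item are at distance at least $\theta R_{i+1}$ from the ends of their $R_{i+1}$-interval.
\end{itemize}
Each step loses measure at most $17\theta$. Hence $G_K$ has measure at least $0.8$.

\subsection{Empty Balls}

Let $\Omega_i$ be the complement of everything removed in stages $1,\dots,i$, with $\Omega_0=\R^d$. What is removed at a scale $L$ lies in at most $1/L$ balls of radius $5SL$. Let $L'$ be the first tube scale of stage $i+1$. The stages after $i$ therefore delete $O(L'^{\,d-1}/h_0^d)$ points in all. Counting grid points gives a number $e_i=O(L'^{\,1-1/d})$ such that
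\begin{equation}\label{eq:dense}
\text{no ball of radius $e_i$ that lies in $\Omega_i$ and in $B(s,T+5)$ is empty.}
\end{equation}
Note that $e_i$ can be made arbitrarily small \emph{after} $R_{i+1}$ has been fixed.

The \emph{depth} of $y$ in the ball $B(c,r)$ is $r-|y-c|$. It is a $1$-Lipschitz function of $y$, and it is at least $-Q(y)$, where
\[
Q(y)=\frac{|y-c|^2-r^2}{2r}.
\]
Let $G$ be one of the functions $f+2\xi$, $F^+$, $F^-$ of a stage $i<K$, and suppose that $\Omega_i$ contains $\{G\le0\}$ near $y$. The function $G$ is $2$-Lipschitz and decreases at rate at least $1/2$ in some direction. Moving $2\max\{G(y),0\}+4e_i$ in that direction, we reach the center of a ball of radius $e_i$ inside $\Omega_i$. By~\eqref{eq:dense},
\begin{equation}\label{eq:depth}
\text{the depth of $y$ in any empty ball is at most }2\max\{G(y),0\}+5e_i .
\end{equation}

The first lemma says that empty balls are always more curved than the boundary of the solid.

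\begin{lemma}\label{lem:radius}
In every active window, each empty ball that meets $U$ has a radius $r$ with $1/r\ge\kappa+\lambda$.
\end{lemma}
\begin{proof}
In a full window of stage $i$, \eqref{eq:dense} gives $r\le e_{i-1}$, which suffices. We proceed by induction on the stage. Consider a window given by~\eqref{eq:child}, with ball $U'\subset U$ and $\lambda'=\lambda/10$. Unprimed symbols refer to its parent, which is of stage $i$.

Suppose first that $1-\alpha\le\lambda\ell$. Then $m=1+o(1)$, and $\kappa'\le(\kappa+8\beta\lambda+2\eta)(1+o(1))\le\kappa+\lambda/2$. So the bound for the parent implies the claim.

Now suppose that $1-\alpha>\lambda\ell$, and write $\omega_0=\omega(y_0)\ge\sigma$. Since $\alpha<1$, at $y_0$ we have $\tilde f<b(z)-\omega_0+\sigma$. Hence $0=F(y_0)\le b(z)-\omega_0+\sigma$, which gives $\omega_0\le\beta\ell$.

Put $r_0=1/(\kappa'+\lambda')$ and $c_0=y_0+r_0\nabla F(y_0)/m$. By~\eqref{eq:sym} and~\eqref{eq:child},
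\begin{align*}
\frac{m}{r_0}\,\omega(c_0)&=\frac m{r_0}\,\omega_0+\alpha\,\partial_w\tilde f(y_0)-(1-\alpha)\\
&\le\omega_0\Big(\frac{8(1-\alpha)\beta}\ell+5\eta+2\lambda'\Big)-(1-\alpha)\\
&\le-(1-8\beta^2)(1-\alpha)+\beta\lambda\ell\ \le\ -\frac{\lambda\ell}2 .
\end{align*}
For the ball $B(c_0,r_0)$ we thus have $Q(y_0^*)=2\omega_0\,\omega(c_0)/r_0\le-\sigma\lambda\ell/2$. So the mirror point $y_0^*$ has depth at least $\sigma\lambda\ell/2$ in this ball.

If the lemma fails, then after shrinking we have an empty ball $B(c,r_0)$ that meets $U'$. The point $y_0$ is within $O(R')$ of this ball and has depth at most $5e_i$ in it. We claim that $c=c_0+o(1)$ as $R'$ and $e_i$ tend to $0$. Otherwise the unit vector from $y_0$ towards $c$ stays away from $\nabla F(y_0)/m$. In the direction of their difference, $F$ decreases and the depth increases, both at rates bounded away from zero. A short step in that direction contradicts~\eqref{eq:depth}.

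So $y_0^*$ has depth at least $\sigma\lambda\ell/2-o(1)$ in an empty ball. As $F^-(y_0^*)=0$, this contradicts~\eqref{eq:depth}.
\end{proof}

In the next two lemmas we fix an active window of a stage $i<K$. An edge is \emph{inner} if its $\theta R/10$-neighborhood lies in $U$ and in the slab of the window. We show that long inner edges occur only at wings, and that they cross them from side to side.

\begin{lemma}\label{lem:confine}
An inner edge either has length at most $\theta\ell/5$, or lies within distance $\theta\ell/5$ of the set $Z$ of a single wing. In particular, if $a\in\ell\mathbb Z$, no inner edge $pq$ has $\tau(p)\le a$ and $\tau(q)\ge a+\theta\ell/2$.
\end{lemma}
\begin{proof}
Let $pq$ be an inner edge longer than $\theta\ell/5$, and fix an empty ball through $p$ and $q$. For $y\in[pq]$, put $\pi(y)=\frac12|y-p||y-q|$. By Lemma~\ref{lem:radius}, $y$ has depth at least $(\kappa+\lambda)\pi(y)$. Since $f(p),f(q)\le0$, \eqref{eq:safe} gives $f(y)\le(\kappa+\eta)\pi(y)$. So the point
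\[
y'=y-(\kappa+2\eta)\pi(y)\,\nu
\]
has $f(y')\le0$ and depth at least $\lambda\pi(y)/2$. Moreover $|y'-y|=o(1)\min\{|y-p|,|y-q|\}$, because $|p-q|\le4SR$.

Let $y$ range over the points of $[pq]$ at distance at least $\theta\ell/20$ from both ends. Then $y'$ has depth at least $\lambda\theta^2\ell^2/1600$, which exceeds $4\xi+5e_i$. Away from the sets $Z$, the set $\Omega_i$ contains $\{f+2\xi\le0\}$. By~\eqref{eq:depth}, each $y'$ is therefore within $\theta\ell/20$ of some $Z$.

The points $y'$ form a connected set, and different sets $Z$ are at distance at least $2\theta\ell$. So it is always the same $Z$. Then $p$ and $q$ are within $\theta\ell/5$ of this convex set, and so is $[pq]$.

The last statement follows because $\tau$ is $2$-Lipschitz.
\end{proof}

\begin{lemma}\label{lem:mirror}
Suppose that $[a,a+\ell)$ has a wing. Let $pq$ be an edge whose ends lie in $B(\gamma(a),3S\ell)$ and satisfy $2\theta\ell\le z\le\ell-2\theta\ell$. Then $|z(p)-z(q)|\le20\sqrt{e_i/\lambda}$.
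\end{lemma}
\begin{proof}
Let $B(c,r)$ be an empty ball through $p$ and $q$. By symmetry assume $\omega(c)\ge0$. If $p$ or $q$ has $\omega<0$, replace it by its mirror image. This changes neither $z$ nor $F$, and the point stays in the ball. Now $F^+(p),F^+(q)\le0$. Put $D=|p-q|\le6S\ell$. We will find a point of $\{F^+\le0\}$, well inside $X$, with depth at least $\lambda D^2/20$. Then~\eqref{eq:depth} gives $D^2\le100e_i/\lambda$, and the lemma follows since $z$ is $2$-Lipschitz.

Write $\varphi=b(z)-\omega$. Let $\bar f$ and $\bar\varphi$ be the averages of $\tilde f$ and $\varphi$ over $p$ and $q$. We have $\bar f\le0$, and $\smax(\bar f,\bar\varphi)\le0$ by convexity. Put $\mu=1/r-\kappa$, so that $\mu\ge\lambda$ by Lemma~\ref{lem:radius}. The midpoint $y$ of $[pq]$ satisfies
\[
Q(y)\le-\frac{D^2}{8r},\qquad \tilde f(y)\le\bar f+(\kappa+\eta)\frac{D^2}8,\qquad \varphi(y)\le\bar\varphi+\frac\beta\ell\min\{D,\ell\}^2 .
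\]

We first move away from the wing. Put $h=0$ if $\omega(y)\ge\beta\ell$, and $h=(2\beta/\ell)\min\{D,\ell\}^2$ otherwise. Let $y'=y+hw$. If $h>0$, then $0\le\omega\le3\beta\ell$ on $[yy']$. There $\partial_wQ\le\omega/r$, because $\omega(c)\ge0$. By~\eqref{eq:sym} we also have $\partial_w\tilde f\le3\eta\omega$ and $\partial_w(Q+\tilde f)\le(\mu+3\eta)\omega\le2\mu\omega$. Since $3\beta\ell h\le6\beta^2D^2$, in both cases
\[
Q(y')\le-\frac{D^2}{10r},\qquad Q(y')+\tilde f(y')\le\bar f-\frac{\mu D^2}{10},\qquad \tilde f(y')\le\bar f+(\kappa+1)D^2 .
\]
Let $h'=\max\{\tilde f(y')-\bar f,0\}$, so that $h'\le(\kappa+1)D^2$. The first two inequalities show that $y'$ has depth at least $h'+\lambda D^2/10$.

Next we move into the solid. Since $\nabla\tilde f=\nu+o(1)$, a point $y''=y'-(1+o(1))h'\nu$ has $\tilde f(y'')\le\bar f$. Its depth is at least $\lambda D^2/20$.

If $\omega(y)\ge\beta\ell$, then $\varphi(y'')\le-3\beta\ell/4+O(\ell^2)\le-\sigma$, so $F^+(y'')\le\smax(0,-\sigma)=0$. Otherwise $\varphi(y'')\le\bar\varphi-h/2+4h'$. Here $h/2\ge\beta D^2/(36S^2\ell)\ge4h'$ because $\ell$ is small. So $F^+(y'')\le\smax(\bar f,\bar\varphi)\le0$.
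\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

The key lemma says that the adversary is never obstructed at the points of $G_K$.

\begin{lemma}\label{lem:key}
Let $i<K$ and $x\in G_{i+1}$. In stage $i$, a tube is placed in each of the $N$ tube intervals that contain $x$, and a wing is placed in the $\ell$-interval $[a,a+\ell)$ that contains $x$. Moreover,
\[
|\omega(\gamma(x))|\ge b(x-a)-o(\ell).
\]
\end{lemma}

We deduce the theorem from this lemma, and then prove the lemma in Section~\ref{sec:key}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By the choice of $K$, some stage $i<K$ has $\len(R_{i+1})-\len(R_i)\le\Delta(\delta_0)$. Apply Lemma~\ref{lem:track} with $\delta_0$, $R=R_i$ and $h=R_{i+1}$, to each of the scales $L_1,\dots,L_N,\ell$ of this stage. Call level $j$ \emph{skew} for $x$ if the conclusion of that lemma fails for $x$ at scale $L_j$. The calm points with more than $10\delta_0N$ skew levels have measure at most $1/10$.

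The points of $G_K$ in the middle half of their $\ell$-interval have measure at least $0.3$. So one such point $x$ has at most $10\delta_0N$ skew levels and also satisfies
\begin{equation}\label{eq:straight}
|\gamma(x)-\gamma(a)-(x-a)\bar v|\le2\delta_0\ell ,
\end{equation}
where $[a,a+\ell)$ is its $\ell$-interval. Note that $|\bar v|\le S$.

We show that the tubes align the gradient of the clock with $\bar v$. Let $u_j$ be the component of $\nabla\tau_j(\gamma(x))$ orthogonal to $\bar v$. Consider a level that is good and not skew. By Lemma~\ref{lem:key} its tube is placed, so
\[
\nabla\tau_j(\gamma(x))=\nabla\tau_{j-1}(\gamma(x))-\frac AN u .
\]
The orthogonal projections onto $v^\perp$ and $\bar v^\perp$ differ in norm by at most $|v-\bar v|/|v|\le3\delta_0$. Hence $|u-u_{j-1}|\le6\delta_0+o(1)\le7\delta_0$, and
\[
|u_j|\le\Big(1-\frac AN\Big)|u_{j-1}|+\frac{7A\delta_0}N .
\]
There are at most $11\delta_0N$ other levels, and at each of them $|u_j|\le|u_{j-1}|+C_0A/N$ by~\eqref{eq:bump}. Therefore
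\[
|u_N|\le2e^{-A/2}+18C_0A\delta_0\le\frac\beta{200S^2}.
\]

At the point $\gamma(a)$ where the wing is based, we thus have $\nabla\tau=c\bar v+u'$ with $c\in\R$ and $|u'|\le\beta/(100S^2)$. By~\eqref{eq:v}, $|c|\ge1/(4S^2)$. Since $w$ is orthogonal to $\nabla\tau(\gamma(a))$, it follows that $|\langle w,\bar v\rangle|\le\beta/25$. Now~\eqref{eq:straight} gives
\[
|\omega(\gamma(x))|\le(\beta/25+2\delta_0)\ell<\beta\ell/10 .
\]
But $x$ lies in the middle half of its interval, so Lemma~\ref{lem:key} gives $|\omega(\gamma(x))|\ge\beta\ell/6-o(\ell)$. This is a contradiction.
\end{proof}

\subsection{Proof of the Key Lemma}\label{sec:key}

For an edge $pq$, let $\osc(pq)$ be the difference between the largest and the smallest value of $\tau$ on $[pq]$. Call the edge \emph{$(x,r)$-critical} if it passes within distance $r$ of $\gamma(x)$ and
\[
|p-q|\le S\osc(pq)+3Sr .
\]
Such an edge remains critical when $r$ is increased. For $x\in G_1$, critical edges arise in two ways.

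\begin{enumerate}
\item[(C1)] \emph{The edge $pq$ of the route that contains $\gamma(x)$ is $(x,0)$-critical.} Let $x^+$ be the maximum of $\tau$ on it. The edge has length at most $2e_0$ by~\eqref{eq:dense}, so $x^+<1$. For $x'>x^+$, the point $\gamma(x')$ comes after this edge. Hence $|q-\gamma(x)|\le S(x^+-x)$. Now add~\eqref{eq:cone}.
\item[(C2)] \emph{If $p$ is visited before $\gamma(x)$ and has a neighbor $q$ with $|q-\gamma(x)|\le r$, then $pq$ is $(x,r)$-critical.} This follows from~\eqref{eq:cone} and $x\le\tau(q)+2r$.
\end{enumerate}

Let $r_i$ be $10S$ times the first tube scale of stage $i$. Together with Lemma~\ref{lem:key}, we prove by induction on $i$ that every $x\in G_i$ has three properties:
\begin{enumerate}
\item[(a)] its window of stage $i$ is active;
\item[(b)] every $(x,r_i)$-critical edge has length at most $\theta R_i/10$;
\item[(c)] the clock $\tau_0$ at the start of stage $i$ satisfies $|\nabla\tau_0(\gamma(x))|\le1+(i-1)/(2K)$.
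\end{enumerate}
For $i=1$, (a) and (c) are clear. Property (b) holds because these edges have length at most $2e_0$.

Assume (a)--(c) for some $i<K$, and let $x\in G_{i+1}$. The open ball of radius $\theta R/2$ around $\gamma(x)$ lies in $U$ and in the slab of the window. So every $(x,r_i)$-critical edge is inner. The tube and wing intervals containing $x$ have $a>0$ and $|v|\le2S$. Their sets $\supp\chi$ and $V$ lie in $B(\gamma(x),r_i)\subset U$.

\medskip\noindent$\bullet$ \textbf{No seen point is in the way.}
Suppose that, when one of these intervals is processed, its set $\supp\chi$ or $X$ contains a seen point $q$. Let $a$ be the left end of the interval, which is a multiple of $\ell$. The changes to the clock at smaller scales are negligible, so $\tau(q)\ge a+\theta\ell/2$. The point $q$ is neither $s$ nor $t$. It is therefore a neighbor of a vertex $p$ visited no later than $\gamma(a)$, and $\tau(p)\le a$. By Lemma~\ref{lem:delete}, $pq$ is an edge of the final triangulation. By (C2) it is critical, hence inner. This contradicts Lemma~\ref{lem:confine}.

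\medskip\noindent$\bullet$ \textbf{All tubes are placed.}
It remains to check~\eqref{eq:safe}. Put $H_j=D^2f_j(\gamma(x))$. We show by induction on $j$ that the tube of level $j$ is placed and that
\begin{equation}\label{eq:ind}
H_j\succeq-(\kappa+\eta/2)I,\qquad|\nabla\tau_j(\gamma(x))|\le|\nabla\tau_0(\gamma(x))|+\frac1{2K}\le\frac32 .
\end{equation}
This holds for $j=0$. Within distance $4SL_j$ of $\gamma(x)$, the functions $D^2f_{j-1}$ and $\nabla\tau_{j-1}$ vary by $o(1)$. By~\eqref{eq:bump}, one tube changes them by at most $\eta/4$ and $1/(4K)$ respectively. So~\eqref{eq:ind} for $j-1$ implies that the tube of level $j$ satisfies~\eqref{eq:safe} and is placed.

There are at most $\zeta N$ bad levels. Together they change the Hessian at $\gamma(x)$ by at most $\eta/4$, and the gradient of the clock by at most $1/(4K)$.

At a good level, the component of the gradient orthogonal to $v$ shrinks, up to $o(1)$. So the norm of the gradient grows by at most $o(1)$. As for the Hessian, either $H_j=H_{j-1}$ or
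\begin{equation}\label{eq:step}
H_j=H_{j-1}-\frac{A'}N\,nn^{\mathsf T}.
\end{equation}
Subtracting this rank-one matrix from $D^2f_{j-1}(\gamma(a))$ has no effect on $E$. On $E^\perp$ the eigenvalues stay above $-\kappa+\eta-A'/N\ge-\kappa$. So the smallest eigenvalue of $H_j$ is at least the minimum of $-\kappa$ and the smallest eigenvalue of $H_{j-1}$, up to $o(1)$.

Since $N$ was fixed before the scales, the errors $o(1)$ add up to $o(1)$. This proves~\eqref{eq:ind}, and with it (c) for stage $i+1$.

\medskip\noindent$\bullet$ \textbf{The wing is placed.}
Suppose that~\eqref{eq:step} occurs at every good level. Then the trace of $H_j$ drops in total by at least $A'/2-d\eta/4>3d\Lambda$. This is impossible, since it starts at most $d\Lambda$ and ends at least $-d(\kappa+\eta)\ge-2d\Lambda$.

So $\dim E\ge3$ at some good level $j$. At that level the third smallest eigenvalue of $H_j$ is at most $-\kappa+\eta+o(1)$. Later good levels do not increase any eigenvalue, and the bad levels add at most $\eta/4$. Hence, at the base point of the $\ell$-interval $[a,a+\ell)$ of $x$, the matrix $D^2f$ has three eigenvalues that are at most $-\kappa+2\eta$. The wing is therefore placed.

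\medskip\noindent$\bullet$ \textbf{Critical edges are much shorter.}
Let $pq$ be $(x,r')$-critical, where $r'=r_{i+1}$. It is inner, so Lemma~\ref{lem:confine} applies. Either the edge has length at most $\theta\ell/5$, or it lies within $\theta\ell/5$ of some set $Z$. In the second case this is the set $Z$ of $[a,a+\ell)$, because the edge passes within $r'$ of $\gamma(x)$.

In both cases $2\theta\ell\le z\le\ell-2\theta\ell$ on the edge, and $\osc(pq)\le\ell$. Being critical, the edge has length at most $S\ell+3Sr'$, so it lies in $B(\gamma(a),3S\ell)$. Thus Lemma~\ref{lem:mirror} applies.

On $X$ we have $\nabla\tau_N=\nabla z+o(1)$, and $|\tau-\tau_N|\le r'$ everywhere. Therefore
\[
\osc(pq)\le20\sqrt{e_i/\lambda}+\frac{|p-q|}{2S}+2r' .
\]
Substituting this in the definition of a critical edge gives
\[
|p-q|\le40S\sqrt{e_i/\lambda}+10Sr' .
\]
Both $e_i$ and $r'$ are made small after $R_{i+1}$ is fixed. So the right side is at most $\theta R_{i+1}/10$, which is (b) for stage $i+1$.

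Finally, by (C1), the point $\gamma(x)$ lies within $\theta R_{i+1}/10$ of a vertex $p$. This vertex lies in $X$, so $F(p)\le0$. Hence the next window of $x$ meets the three conditions for being active, which is (a). Also $F(p)\le0$ implies $|\omega(p)|\ge b(z(p))$, and $z(p)=x-a+o(\ell)$. This gives the inequality in Lemma~\ref{lem:key}. \qed

\section{Competitive Ratio and $k$-Local Algorithms}\label{sec:k}

We now complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:short}
If the scales are small enough, every set $P$ produced by the adversary has a path of grid edges from $s$ to $t$ of length at most $1+\varepsilon$. The closed ball that has such an edge as a diameter contains no other point of $P_0$.
\end{lemma}
\begin{proof}
The second statement holds for the exact grid and survives a small perturbation. Call a \emph{row} the set of grid points on a line parallel to $st$, and let $L$ be the largest tube scale. At each scale $L'$ the deleted points lie in at most $1/L'$ balls of radius $5SL'$. So only $O(L^{d-2}/h_0^{d-1})$ rows lose a point. Hence some row within distance $\varepsilon/(4d)$ of the line $st$ is intact. The two layers of the grid through $s$ and $t$ orthogonal to $st$ are also intact. Walk from $s$ to that row, then along it, and then to $t$. The length is at most $1+\varepsilon/2+o(1)$.
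\end{proof}

Theorem~\ref{thm:one} and Lemma~\ref{lem:short} settle the case $k=1$. For general $k$, we replace every point by a tiny cluster, so that $k$ hops reveal no more than one hop did before.

Construct $P_0$ for the parameters $2T$ and $\varepsilon/2$. For $h,\rho>0$, give each $p\in P_0$ a cluster $C_p=p+\rho\Gamma_p$. Here $\Gamma_p$ is a finite $h$-dense subset of the unit ball that contains $0$, and its size depends only on $h$ and $d$. Choose these sets so that the union of all clusters is in general position. For $P\subseteq P_0$, let $P^+=\bigcup_{p\in P}C_p$.

\begin{lemma}\label{lem:cluster}
The following holds for all sufficiently small $h$ and $\rho$. Let $P\subseteq P_0$, let $p\in P$ have a bounded Voronoi cell, and let $y\in C_p$. Then every vertex within $k+1$ hops of $y$ in the triangulation of $P^+$ lies in the cluster of $p$ or of a neighbor of $p$.
\end{lemma}
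\begin{proof}
Suppose not, and take counterexamples with $h,\rho\to0$. Write their paths as $y=y_0,\dots,y_n$ with $n\le k+1$. After passing to a subsequence, $P$, $n$ and the clusters $C_{p_m}\ni y_m$ are fixed, and $(y_m-p_m)/\rho$ converges to a vector $g_m$. Let $c_m$ be the center of an empty ball through $y_m$ and $y_{m+1}$.

If $p_m=p_{m+1}$, then $y_m$ and $y_{m+1}$ are both nearest to $c_m$ in their cluster. Both are within $O(\rho\sqrt h)$ of the point of $B(p_m,\rho)$ nearest to $c_m$. So $g_m=g_{m+1}$.

Suppose that $p_m\ne p_{m+1}$. Then the direction from $p_m$ to $c_m$ tends to $g_m$, and likewise for $p_{m+1}$. If $c_m$ is unbounded, the ray from $p_m$ in direction $g_m$ never leaves the Voronoi cell of $p_m$ in $P$. Otherwise we may assume that $c_m$ converges to a point $c$ in the cells of both $p_m$ and $p_{m+1}$. This point is where the ray from $p_m$ in direction $g_m$ leaves the cell of $p_m$. It is also where the ray from $p_{m+1}$ in direction $g_{m+1}$ leaves the cell of $p_{m+1}$.

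The cell of $p_0=p$ is bounded. By induction along the path, the centers of all hops that change cluster are bounded and have the same limit $c$. So the cells of all the $p_m$ have a common point, and each $p_m$ is $p$ or a neighbor of $p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h$ as in Lemma~\ref{lem:cluster}, and then take $\rho$ very small. Given a $k$-local algorithm $\mathcal A$, we define a $1$-local algorithm on the subsets $P$ of $P_0$. It simulates $\mathcal A$ on $P^+$, and it stands at $p$ while $\mathcal A$ is in $C_p$.

Suppose that the cell of $p$ is bounded. By Lemmas~\ref{lem:cluster} and~\ref{lem:delete}, the view of $\mathcal A$ can be computed from the clusters of $p$ and its neighbors. When $\mathcal A$ moves to another cluster $C_q$, the point $q$ is a neighbor of $p$, and the simulation moves to $q$. If the cell of $p$ is unbounded, the simulation stops.

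Let $P$ be the set that the adversary produces against this algorithm. By~\eqref{eq:dense}, all vertices within distance $2T+1$ of $s$ have bounded cells. Every edge from $C_p$ to $C_q$ has length at least $|p-q|/2$. So if $\mathcal A$ reached $t$ in $P^+$ within length $T$, the simulation would reach $t$ within length $2T$. This contradicts Theorem~\ref{thm:one}.

It remains to find a short path in $P^+$. For each edge $pq$ of the path in Lemma~\ref{lem:short}, the closest pair between $C_p$ and $C_q$ has an empty diametral ball, so it is a Delaunay edge of $P^+$. The same is true of the edges of a minimum spanning tree of each cluster. Joining these edges gives a path of length at most $1+\varepsilon/2+O(\rho)$, which is at most $1+\varepsilon$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Take $M\ge4S/\delta$, and take $\Delta>0$ with $2(S+1)^{3/2}\Delta^{1/4}\le\delta/4$. In particular $1/M+2\sqrt\Delta\le\delta$.

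Let $J$ be an $R$-interval, and let $e$ be the unit vector in the direction $(1,\bar v)$. For an $h$-interval in $J$, let $u$ be the increment of $(x,\gamma(x))$ over it, and call $|u|-\langle u,e\rangle\ge0$ its \emph{excess}. The excesses of all $h$-intervals add up to $\len(h)-\len(R)\le\Delta$.

Discard the first $L$-interval of every $R$-interval. Among the others, discard each $[a,a+L)$ for which the total excess in $[a-L,a+L]$ is more than $\sqrt\Delta\,L$. The discarded set has measure at most $1/M+2\sqrt\Delta\le\delta$.

Let $x$ be a calm point in a remaining interval $[a,a+L)$. Then $|\bar v|\le S$, and the norms $|u|$ in $[a-L,a+L]$ add up to at most $2(S+1)L$. The squared distance from $u$ to the line $\R e$ is at most $2|u|$ times the excess. By the Cauchy--Schwarz inequality, these distances add up to at most $2(S+1)^{1/2}\Delta^{1/4}L$.

The linear map $(x',y)\mapsto y-x'\bar v$ vanishes on $\R e$ and has norm at most $S+1$. Hence
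\[
|\gamma(x')-\gamma(a)-(x'-a)\bar v|\le\delta L/4\qquad\text{for all }x'\in h\mathbb Z\cap[a-L,a+L].
\]
Taking $x'=a-L$ gives $|v-\bar v|\le\delta/4$. Taking $x'$ within $h$ of $x$, and using that $x$ is calm, gives
\[
|\gamma(x)-\gamma(a)-(x-a)v|\le\delta L/2+2Sh\le\delta L. \qedhere
\]
\end{proof}

\end{document}
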